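\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sm}[1]{\begin{smallmatrix}#1\end{smallmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[Alternating sign trapezoids with a linear number of parameters]{Alternating sign trapezoids and plane partitions with a linear number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer proved that $(n,l)$-alternating sign trapezoids are equinumerous with column strict shifted plane partitions of class $l-1$ whose rows have length at most $n$, and that three statistics can be carried along. H\"ongesberg added a fourth. We show that the identity survives when every row and every middle column of the trapezoid is given its own parameter. For $l\ge2$, this is an equality of generating functions in $n+l+2$ variables. The objects are the original ones, and on both sides the weight is a product of local factors. By specializing, we obtain six statistics on each family with the same joint distribution: the four known ones, an inversion number, and the position of the $1$ in the top row. The proof combines the six-vertex model with a formula for weighted non-intersecting lattice paths. The same formula turns the Izergin--Korepin partition function, with all of its spectral parameters, into a generating function of descending plane partitions.
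\end{abstract}

\maketitle

\section{Introduction}

Alternating sign matrices of order $n$ and descending plane partitions with parts at most $n$ are both counted by
$$
\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!},
$$
see \cite{Zei,And}. One way to measure how well such a coincidence is understood is to ask how many parameters it can carry. For these two families, four pairs of equidistributed statistics were established in \cite{BDZ1,BDZ2}. Fischer and Schreier-Aigner \cite{FSA} reached $n+3$ parameters by passing to larger families of decorated objects, from which the original count is recovered as a signed enumeration.

Fischer \cite{Fis} proved a coincidence of the same kind for alternating sign trapezoids and column strict shifted plane partitions, together with three statistics, and H\"ongesberg \cite{Hon1} raised this number to four. In this paper we lift their theorems to an identity with $n+l+2$ parameters, without enlarging either family. We also deduce an equidistribution of six statistics.

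Let $n,l\ge1$, and put $m=l-1$ throughout. For $l\ge2$, an \emph{$(n,l)$-alternating sign trapezoid} is an integer array $T=(T_{i,j})$, with $1\le i\le n$ and $i\le j\le 2n+l-1-i$, that has the following properties.
\begin{enumerate}
\item All partial sums of a row (from the left) and of a column (from the top) are $0$ or $1$.
\item Every row has sum $1$.
\item The $l-2$ middle columns have sum $0$.
\end{enumerate}
For $l=1$, the bottom row consists of a single entry, which is allowed to be $0$ or $1$. A \emph{$1$-column} is a column with sum $1$, and a \emph{$10$-column} is a $1$-column whose bottom entry is $0$. We let $r(T)$ be the number of $1$-columns among the first $n$ columns.

The weights are built from the bracket
$$
[\xi]=\xi-\xi^{-1}
$$
and the indeterminates $t,u,v,R,x_1,\dots,x_n,y_1,\dots,y_{l-2}$. The $i$-th row \emph{from the bottom} gets the label $x_i$, and so do the columns that contain its first and its last entry. The middle columns get the labels $y_1,\dots,y_{l-2}$. We write $z_j$ for the label of column $j$, so that for $l\ge2$
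$$
(z_1,\dots,z_{2n+l-2})=(x_n,\dots,x_1,y_1,\dots,y_{l-2},x_1,\dots,x_n).
$$
Consider an entry with row label $x$ and column label $z$. Let $N$ be the sum of the entries above it and $W$ the sum of the entries to its left. The entry has weight
\begin{equation}\label{bulk}
[t^2]\ \text{ if it is }\pm1,\qquad [txz]\ \text{ if it is $0$ and }N=W,\qquad [t/(xz)]\ \text{ if it is $0$ and }N\ne W.
\end{equation}
The bottom entries of the $1$-columns are exceptions, and have the following weights.
$$
\begin{array}{c|cc}
 &\text{entry }1&\text{entry }0\\ \hline
\text{first entry of its row}&[u/x]&[tux]\\
\text{last entry of its row}&[vx]&[tv/x]
\end{array}
$$
If $l=1$, the entry in the bottom row has weight $[u/x_1]$ if it is $1$, weight $[uv]$ if its column is a $10$-column, and weight $[vx_1]$ otherwise. We let $\wt(T)$ be the product of the weights of all $n(n+m)$ entries.

We turn to the second family. A \emph{column strict shifted plane partition} is an array $C=(C_{i,j})$ of positive integers, with $i\le j\le i+\lambda_i-1$ for a (possibly empty) strict partition $(\lambda_1,\lambda_2,\dots)$, whose rows decrease weakly and whose columns decrease strictly. It has \emph{class $m$} if $C_{i,i}=\lambda_i+m$ for all $i$. We denote by $\mathcal C_{n,m}$ the set of those of class $m$ with $\lambda_1\le n$, and by $r(C)$ the number of rows.

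A row $(c_1,\dots,c_\lambda)$ is drawn as the path with north and west unit steps from $(\lambda,1)$ to $(1,\lambda+m)$ whose west steps start at the points $(s,c_s)$, $2\le s\le\lambda$. Column strictness says exactly that the paths of the different rows have no common point. All paths lie in the rectangle $\{1,\dots,n\}\times\{1,\dots,n+m\}$. Given parameters $\delta_k$ and $\eta_h$, the point $(s,h)$ of this rectangle has the following weight, where $k=h-s+1$.
\begin{equation}\label{pointweight}
\begin{array}{ll}
[x_s\eta_h]&\text{if it lies on no path,}\\
{[\delta_k\eta_h]}&\text{if a west step starts there,}\\
{[\delta_k/x_s]}&\text{if a north step starts there,}\\
{[\delta_{1-\lambda}/x_\lambda]}&\text{if it is the end point $(1,\lambda+m)$ of a path.}
\end{array}
\end{equation}
We let $\wt(C)$ be the product of the weights of all $n(n+m)$ points. For $0\le d\le m$, we write $\wt_d(C)$ when the parameters are chosen as follows.
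\begin{equation}\label{choice}
\begin{aligned}
(\delta_{1-n},\dots,\delta_m)&=(t/z_1,\dots,t/z_{n+l-2})\text{ with $u$ inserted so that }\delta_d=u,\\
\delta_{m+j}&=-x_j/t^2\quad(1\le j<n),\\
(\eta_1,\dots,\eta_{n+m})&=(v,tz_{n+1},\dots,tz_{2n+l-2}).
\end{aligned}
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Let $n,l\ge1$ and $0\le d\le l-1$. Then
$$
\sum_{T}R^{r(T)}\wt(T)=\sum_{C\in\mathcal C_{n,l-1}}R^{r(C)}\wt_d(C),
$$
where $T$ runs over all $(n,l)$-alternating sign trapezoids. Both sides are equal to
\begin{equation}\label{subsets}
\sum_{I\subseteq\{1,\dots,n\}}R^{|I|}\prod_{i\in I}F(x_i)\prod_{j\notin I}G(x_j)\prod_{i\in I,\,j\notin I}\frac{[t^2x_i/x_j]}{[x_j/x_i]},
\end{equation}
where $F(X)=\prod_{k=1-n}^{m}[\delta_k/X]$ and $G(X)=\prod_{h=1}^{n+m}[X\eta_h]$.
\end{theo}

For instance, let $n=2$, $l=3$ and $d=2$. The trapezoid $\sm{0&0&1&0&0\\&1&-1&1&}$ and the plane partition with the single row $(4,2)$ both have weight
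$$
[tx_2^2]\,[tx_1x_2]\,[t^2]\,[t/(x_1x_2)]\,[t/x_2^2]\cdot[u/x_1]\,[t^2]\,[vx_1].
$$

The weights in Theorem~\ref{main} are not monomials, but suitable specializations of them record ordinary statistics. Let $l\ge2$ and $1\le d\le m$. For a trapezoid $T$, we set
\begin{align*}
p(T)&=\#\text{ of $10$-columns among the first $n$ columns},\\
q(T)&=\#\text{ of $10$-columns among the last $n$ columns},\\
\mu(T)&=\#\text{ of entries }-1,\\
\inv(T)&=\textstyle\sum_{i<i',\,j<j'}T_{i,j}T_{i',j'},\\
\tp(T)&=\#\text{ of zeros to the right of the unique $1$ in the top row}.
\end{align*}
For $C\in\mathcal C_{n,m}$, we set
\begin{align*}
p_d(C)&=\#\text{ of parts with }C_{i,j}=j-i+d,\\
q(C)&=\#\text{ of parts equal to }1,\\
\mu_d(C)&=\#\text{ of parts with }2\le C_{i,j}\le j-i+m\text{ and }C_{i,j}\ne j-i+d,\\
\inv(C)&=\#\text{ of parts greater than $1$ that are not first in their row},\\
\tp(C)&=\begin{cases}C_{1,n}-1+\#\{j<n:C_{1,j}=C_{1,1}\}&\text{if the first row has length $n$,}\\0&\text{otherwise.}\end{cases}
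\end{align*}

\begin{theo}\label{six}
Let $n\ge1$ and $l\ge2$. The joint distribution of $(r,p,q,\mu,\inv,\tp)$ on $(n,l)$-alternating sign trapezoids equals that of $(r,p_{l-1},q,\mu_{l-1},\inv,\tp)$ on $\mathcal C_{n,l-1}$. Moreover, for every $1\le d\le l-1$, the joint distribution of $(r,p,q,\mu,\inv)$ equals that of $(r,p_d,q,\mu_d,\inv)$.
\end{theo}

The first three statistics are those of \cite{Fis}, and the fourth is that of \cite{Hon1}. For $n=2$ and $l=4$, the six statistics separate the eight objects on each side, and so they single out the following bijection.
$$
\begin{array}{cccc}
\sm{1&0&0&0&0&0\\&1&0&0&0&}&\sm{1&0&0&0&0&0\\&0&0&0&1&}&\sm{0&1&0&0&0&0\\&0&0&0&1&}&\sm{0&0&1&0&0&0\\&1&-1&0&1&}\\[2mm]
\sm{5&5\\&4}&\sm{5&5}&\sm{5&4}&\sm{5&3}\\[1mm]
(2,0,0,0,1,5)&(1,0,0,0,1,5)&(1,1,0,0,1,4)&(1,0,0,1,1,3)\\[4mm]
\sm{0&0&0&1&0&0\\&1&0&-1&1&}&\sm{0&0&0&0&1&0\\&1&0&0&0&}&\sm{0&0&0&0&0&1\\&1&0&0&0&}&\sm{0&0&0&0&0&1\\&0&0&0&1&}\\[2mm]
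\sm{5&2}&\sm{5&1}&\sm{4}&\emptyset\\[1mm]
(1,0,0,1,1,2)&(1,0,1,0,0,1)&(1,0,0,0,0,0)&(0,0,0,0,0,0)
\end{array}
$$
Our proof does not give a bijection in general. For $r=1$, bijections that preserve $p,q,\mu$ were constructed in \cite{Hon2}.

The paper is organized as follows. In Section~\ref{operatorSec}, we write the generating function of trapezoids as a matrix element of a product of column operators. In Section~\ref{exchangeSec}, we determine what happens when two row labels are exchanged. In Section~\ref{subsetSec}, we use this to diagonalize the column operators and arrive at \eqref{subsets}. In Section~\ref{pathSec}, we obtain \eqref{subsets} from the lattice paths, which completes the proof of Theorem~\ref{main}. Theorem~\ref{six} is deduced in Section~\ref{statSec}, where we also recover the cases $d=0$ and $l=1$ of \cite{Fis,Hon1}. Section~\ref{asmSec} contains the application to alternating sign matrices.

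We end the introduction by relating our methods to earlier work. The proofs in \cite{Fis,Hon1} rest on constant term identities. We use instead the six-vertex model with the reflection equation \cite{Skl,Kup}. Ayyer, Behrend and Fischer \cite{ABF} applied this method to alternating sign triangles and quasi alternating sign triangles, which correspond to $l=3$ and $l=1$. They obtained determinants for the partition functions and introduced an inversion number, of which $\inv$ is a variant. Related triangular models appear in \cite{Mot,GGMW}. A six-vertex treatment of general trapezoids by Behrend and Fischer, with statistics other than $r,p,q$, is announced in \cite{Fis}. We have not been able to consult it. It may well contain a formula equivalent to Proposition~\ref{trapprop}, or results on $\inv$ and $\tp$, and we claim no priority for these taken separately. What is new, to our knowledge, is that the full inhomogeneous partition function is a generating function of plane partitions, and that all six statistics are jointly equidistributed.

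The eigenvectors in Section~\ref{subsetSec} are, up to normalization, the $F$-basis of Maillet and Sanchez de Santos \cite{MS}. The weights \eqref{pointweight} are of the type used for isoradial dimers \cite{Ken} and for lozenge tilings in \cite{ZJ,BGR}, and the residue formula in Section~\ref{pathSec} is modelled on Kenyon's formula for the inverse Kasteleyn matrix \cite{Ken}. As in \cite{Fis}, the Cauchy determinant and the Lindstr\"om--Gessel--Viennot theorem link a sum over subsets to the plane partitions. A linear number of parameters for vertically symmetric alternating sign matrices, again on extended objects, was obtained in \cite{FH}.

\section{A transfer operator formula for the generating function of alternating sign trapezoids}
\label{operatorSec}

We denote the left-hand side in Theorem~\ref{main} by $Z$. We will often use $[\xi^{-1}]=[-\xi]=-[\xi]$ and the identity
\begin{equation}\label{three}
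[\delta/X][x\eta]=[\delta\eta][x/X]+[\delta/x][X\eta],
\end{equation}
which is checked by expanding. We abbreviate
$$
a(x,z)=[txz],\qquad b(x,z)=[t/(xz)],\qquad c=[t^2].
$$

Regard each entry as a square cell. On its top and bottom edges, write the partial column sums $N$ and $S$ before and after the entry. On its left and right edges, write the partial row sums $W$ and $E$. The entry is $S-N=E-W$, so $N+E=S+W$. An edge with value $1$ is said to carry a particle. Thus particles are conserved, and they move down and to the left. An \emph{ordinary} cell has the weight \eqref{bulk}. This is $a(x,z)$ if all four values agree, $b(x,z)$ if $N=S\ne E=W$, and $c$ if $N\neq S$.

The first cell of a row has $W=0$ and the last one has $E=1$. If the row has label $x$, their weights are as follows, where the factor $R^{r(T)}$ has been absorbed into $\beta$ and $\gamma$.
$$
\begin{array}{c|ccc}
(N,E)&(0,0)&(0,1)&(1,0)\\ \hline
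\text{first cell}&\alpha=[tx^2]&\beta=R[u/x]&\gamma=R[tux]
\end{array}
$$
$$
\begin{array}{c|ccc}
(N,W)&(0,1)&(0,0)&(1,1)\\ \hline
\text{last cell}&\bar\alpha=[t/x^2]&\bar\beta=[vx]&\bar\gamma=[tv/x]
\end{array}
$$
In each table, the remaining pair of values cannot occur and has weight $0$.

We work over the field of rational functions in all parameters, in the vector space with basis $|\mathbf e\rangle$, $\mathbf e\in\{0,1\}^n$. Here $\mathbf e$ lists the values on a vertical line from top to bottom. Let $\xi=(\xi_1,\dots,\xi_n)$ be any ordering of the row labels, also from top to bottom.
\begin{itemize}
\item The left triangle consists of the cells $(i,j)$ with $1\le i\le j\le n$. Its row $i$ and its column $i$ have label $\xi_i$, and the cells $(i,i)$ are first cells. We let $\langle\LL(\xi)|\mathbf e\rangle$ be the generating function of its fillings with zeros on the top boundary and $\mathbf e$ on the right boundary.
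\item Likewise, $\langle\mathbf e|\RR(\xi)\rangle$ is the generating function of the right triangle with $\mathbf e$ on its left boundary.
\item We let $\langle\mathbf e'|\U(z;\xi)|\mathbf e\rangle$ be the weight of a column of ordinary cells with label $z$ that has $\mathbf e$ on the right, $\mathbf e'$ on the left, and $0$ at the top and at the bottom.
\end{itemize}
The operator $\U(z;\xi)$ preserves the number of particles and can only move them down. It is therefore triangular, with diagonal entries
\begin{equation}\label{diag}
\prod_{i:\,\mathbf e_i=1}b(\xi_i,z)\prod_{i:\,\mathbf e_i=0}a(\xi_i,z).
\end{equation}
We omit $\xi$ from the notation when $\xi=(x_n,\dots,x_1)$. Cutting the trapezoid along vertical lines gives
\begin{equation}\label{transfer}
Z=\langle\LL|\U(y_1)\cdots\U(y_{l-2})|\RR\rangle\qquad(l\ge2).
\end{equation}
The case $l=1$ behaves as if there were $-1$ middle columns.

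\begin{lem}\label{lone}
If $l=1$, then $Z=\langle\LL|\U(x_1)^{-1}|\RR\rangle$.
\end{lem}

\begin{proof}
Put $x=x_1$. Let $\ell$, $\rho$ and $\U_0$ be the analogues of $\langle\LL|$, $|\RR\rangle$ and $\U(x)$ for the top $n-1$ rows. Let $\U_1$ be defined like $\U_0$, but with the value $1$ at the bottom. Distinguishing the three possibilities for the bottom entry, we have
$$
Z=(\beta+\bar\beta)\,\ell\U_0\rho+R[uv]\,\ell\U_1\rho.
$$
Write vectors as $\omega=\omega_0\otimes|0\rangle+\omega_1\otimes|1\rangle$ according to the value in the bottom row. Since $a(x,x)=\alpha$ and $b(x,x)=\bar\alpha$, the definitions give
\begin{align*}
|\RR\rangle&=\bar\beta\U_0\rho\otimes|0\rangle+(\bar\alpha\U_0+\bar\gamma\U_1)\rho\otimes|1\rangle,\\
\U(x)\omega&=\alpha\U_0\omega_0\otimes|0\rangle+(c\U_1\omega_0+\bar\alpha\U_0\omega_1)\otimes|1\rangle,\\
\langle\LL|\omega&=\ell(\alpha\U_0+\gamma\U_1)\omega_0+\beta\ell\U_0\omega_1.
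\end{align*}
Now use \eqref{three} with $X=1/v$ and $\eta=tx$, first for $\delta=t/x$ and then for $\delta=u$. We obtain
\begin{equation}\label{uv}
\alpha\bar\gamma-c\bar\beta=\bar\alpha[tx/v],\qquad \gamma\bar\beta+\beta[tx/v]=\alpha R[uv].
\end{equation}
By the first identity, the solution of $\U(x)\omega=|\RR\rangle$ satisfies $\omega_0=\bar\beta\rho/\alpha$ and $\U_0\omega_1=\U_0\rho+[tx/v]\U_1\rho/\alpha$. By the second, $\langle\LL|\omega=Z$.
\end{proof}

\section{Exchanging the labels of two adjacent rows}
\label{exchangeSec}

For two labels $x,x'$, put $\theta=[x/x']$ and $D=[t^2x'/x]$. Let $\B(x,x')$ be the operator on two adjacent edges that fixes $|00\rangle$ and $|11\rangle$, and that acts on the span of $|10\rangle$ and $|01\rangle$ by
$$
\frac1D\begin{pmatrix}c&\theta\\ \theta&c\end{pmatrix}.
$$
It is symmetric, and it is invariant under interchanging the values $0$ and $1$. As $c^2-\theta^2=[t^2x'/x][t^2x/x']$, we also have
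$$
\B(x,x')^{-1}=\B(x',x)=\B(1/x,1/x').
$$

Take two ordinary cells in a column with label $z$, the upper one with row label $x$ and the lower one with row label $x'$. Fix the values at the top and at the bottom, and let $\mathsf K(x,x')$ be the resulting operator from the right edges to the left edges. The Yang--Baxter equation \cite{Bax} states that
\begin{equation}\label{ybe}
\mathsf K(x',x)\B(x,x')=\B(x,x')\mathsf K(x,x').
\end{equation}
In our conventions, its non-trivial entries are the identities
\begin{equation}\label{ybe3}
\begin{gathered}
c\,b(x,z)+\theta\,a(x',z)=D\,b(x',z),\qquad \theta\,b(x,z)+c\,a(x',z)=D\,a(x,z),\\
a(x,z)b(x',z)-a(x',z)b(x,z)=c\,\theta.
\end{gathered}
\end{equation}
The weights of ordinary cells are invariant under $N\leftrightarrow E$, $S\leftrightarrow W$, $x\leftrightarrow z$. Hence \eqref{ybe} also holds for two adjacent cells in a row, read as an operator from the top to the bottom, provided that the right column is listed first.

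\begin{lem}\label{exchange}
Let $\xi'$ be obtained from $\xi$ by interchanging $\xi_i$ and $\xi_{i+1}$, and let $\B_i$ be $\B(\xi_i,\xi_{i+1})$ acting on rows $i$ and $i+1$. Then
$$
\U(z;\xi')\B_i=\B_i\U(z;\xi),\qquad\langle\LL(\xi')|\B_i=\langle\LL(\xi)|,\qquad\B_i|\RR(\xi)\rangle=|\RR(\xi')\rangle.
$$
\end{lem}

\begin{proof}
The first relation is immediate from \eqref{ybe}.

For the second, put $x=\xi_i$ and $x'=\xi_{i+1}$. Let $\Lambda(\mathbf N;\mathbf E)$ be the generating function of the corner formed by the cells $(i,i)$, $(i,i+1)$ and $(i+1,i+1)$. Here $\mathbf N$ lists the two values on top of the corner (right column first), and $\mathbf E$ lists the two values on its right (upper row first). Let $\Lambda'$ be $\Lambda$ with $x$ and $x'$ interchanged.

In $\langle\LL(\xi')|\B_i$, use \eqref{ybe} to move $\B(x,x')$ to the left through the columns $n,\dots,i+2$. The top edges of columns $i$ and $i+1$ carry zeros, so we may insert $\B(x',x)$ there and move it down through the rows $1,\dots,i-1$. After this, all cells outside the corner have the labels prescribed by $\xi$. It remains to prove the reflection equation
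\begin{equation}\label{re}
\Lambda'\circ\bigl(\B(x',x)\otimes\B(x,x')\bigr)=\Lambda.
\end{equation}

Write $a=a(x,x')$, $b=b(x,x')$ and $\B=\B(x,x')$, and let $\alpha',\beta',\gamma'$ be $\alpha,\beta,\gamma$ with $x'$ in place of $x$. The non-zero values of $\Lambda$ are
\begin{gather*}
\Lambda(00;00)=a\alpha\alpha',\qquad\Lambda(11;00)=b\gamma\gamma',\qquad\Lambda(00;11)=b\beta\beta',\\
w:=\bigl(\Lambda(00;10),\Lambda(00;01)\bigr)=(b\beta\alpha'+c\alpha\gamma',\ a\alpha\beta'),\\
\tilde w:=\bigl(\Lambda(10;00),\Lambda(01;00)\bigr)=(b\alpha\gamma'+c\beta\alpha',\ a\gamma\alpha'),\\
\mathsf M:=\bigl(\Lambda(\mathbf N;\mathbf E)\bigr)_{\mathbf N,\mathbf E\in\{10,01\}}=\begin{pmatrix}a\beta\gamma'&c\beta\beta'\\c\gamma\gamma'&a\gamma\beta'\end{pmatrix}.
\end{gather*}
The first three are symmetric in $x$ and $x'$. So \eqref{re} amounts to $w'\B=w$, $\tilde w\B=\tilde w'$ and $\mathsf M'\B=\B\mathsf M$, where the prime again interchanges $x$ and $x'$.

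The second component of $w'\B=w$ reads $c\alpha'(\theta\gamma+a\beta)=(Da-\theta b)\alpha\beta'$. It holds because $Da-\theta b=c\alpha'$ by \eqref{ybe3} with $z=x'$, and $\theta\gamma+a\beta=\alpha\beta'$ by \eqref{three} with $(\delta,X,\eta)=(u,x',tx)$. Interchanging $x$ and $x'$ gives the second component of $w\B^{-1}=w'$. Thus the row vector $w'\B-w$ has second component $0$, and so does its product with $\B^{-1}$. Since $\B^{-1}$ has non-zero off-diagonal entries, $w'\B=w$.

The substitution $u\mapsto-1/(tu)$ interchanges $\beta$ and $\gamma$, and so it turns $w'$ into $\tilde w$ and $w$ into $\tilde w'$. This gives $\tilde w\B=\tilde w'$.

In $\mathsf M'\B=\B\mathsf M$, the off-diagonal entries agree trivially, and both diagonal entries reduce to $a(\beta'\gamma-\beta\gamma')=\theta(\gamma\gamma'-\beta\beta')$. This is true because
$$
\beta'\gamma-\beta\gamma'=R^2\theta[tu^2]\qquad\text{and}\qquad\gamma\gamma'-\beta\beta'=R^2a[tu^2].
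$$
The second relation is now proved.

For the third, reflect the right triangle in a vertical line and replace each partial row sum $W$ by $1-W$. This interchanges the weights $a$ and $b$, which is compensated by inverting all labels. Comparing the two tables in Section~\ref{operatorSec}, we find
\begin{equation}\label{mirror}
\langle\mathbf e|\RR(\xi)\rangle=\langle\LL(1/\xi_1,\dots,1/\xi_n)|\mathbf 1-\mathbf e\rangle\big|_{u=v,\,R=1}.
\end{equation}
The third relation is therefore the transpose of the second, by the properties of $\B$ listed above.
\end{proof}

\section{Deriving a sum over subsets}
\label{subsetSec}

\begin{prop}\label{trapprop}
For all $n,l\ge1$, the generating function $Z$ is equal to \eqref{subsets} with the parameters \eqref{choice}.
\end{prop}

\begin{proof}
Let $I\subseteq\{1,\dots,n\}$ and $r=|I|$. Choose an ordering $\xi^I$ of the labels in which the $x_i$ with $i\in I$ occupy the bottom $r$ rows. Let $\xi_I$ be obtained from it by moving this block to the top. Let $\mathsf A_I$ be the product of the operators $\B_i$ along a sequence of adjacent transpositions from $(x_n,\dots,x_1)$ to $\xi^I$. Let $\mathsf H_I$ be the corresponding product along $r(n-r)$ adjacent transpositions from $\xi^I$ to $\xi_I$. Define
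$$
\varphi_I=\mathsf A_I^{-1}|0^{n-r}1^r\rangle,\qquad\psi_I=\langle1^r0^{n-r}|\mathsf H_I\mathsf A_I.
$$

Since particles can only move down, $|0^{n-r}1^r\rangle$ is a right eigenvector of $\U(z;\xi^I)$, and $\langle1^r0^{n-r}|$ is a left eigenvector of $\U(z;\xi_I)$. By Lemma~\ref{exchange} and \eqref{diag}, $\varphi_I$ and $\psi_I$ are a right and a left eigenvector of $\U(z)$ with eigenvalue
$$
\kappa_I(z)=\prod_{i\in I}b(x_i,z)\prod_{j\notin I}a(x_j,z).
$$
The vectors do not depend on $z$, and the $2^n$ functions $\kappa_I$ are distinct. Hence $\psi_I\varphi_J=0$ for $I\ne J$.

Next, $\psi_I\varphi_I=\langle1^r0^{n-r}|\mathsf H_I|0^{n-r}1^r\rangle$. The particles have to move up by $r(n-r)$ steps in total, so each factor $\B(x_j,x_i)$ of $\mathsf H_I$ contributes its off-diagonal entry. Therefore
$$
\psi_I\varphi_I=\prod_{i\in I,\,j\notin I}\frac{[x_j/x_i]}{[t^2x_i/x_j]}\ne0,
$$
and $\sum_I\varphi_I\psi_I/(\psi_I\varphi_I)$ is the identity operator.

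By Lemma~\ref{exchange}, $\langle\LL|\varphi_I=\langle\LL(\xi^I)|0^{n-r}1^r\rangle$. Only one filling contributes here. Indeed, the top $n-r$ rows contain no particle, so the $r$ particles must leave through the bottom edges of the last $r$ columns, one through each. The first of these edges can be reached only by the topmost particle, moving straight to the left, and the same argument then applies to the next one. Thus
$$
\langle\LL|\varphi_I=\prod_{i\in I}R[u/x_i]\prod_{j\notin I}a(x_j,x_j)\prod_{i<j}\begin{cases}b(x_i,x_j)&\text{if }i,j\in I,\\a(x_i,x_j)&\text{otherwise.}\end{cases}
$$
Similarly, $\psi_I|\RR\rangle=\langle1^r0^{n-r}|\RR(\xi_I)\rangle$, and \eqref{mirror} gives
$$
\psi_I|\RR\rangle=\prod_{i\in I}b(x_i,x_i)\prod_{j\notin I}[vx_j]\prod_{i<j}\begin{cases}a(x_i,x_j)&\text{if }i,j\notin I,\\b(x_i,x_j)&\text{otherwise.}\end{cases}
$$
The product of these two expressions is
$$
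\prod_{i\in I}R[u/x_i]\prod_{j\notin I}[vx_j]\prod_{k=1}^n\kappa_I(x_k).
$$

Now insert the above decomposition of the identity into \eqref{transfer}, or into Lemma~\ref{lone}. The term belonging to $I$ acquires the factor $\kappa_I(y_1)\cdots\kappa_I(y_{l-2})$, or $\kappa_I(x_1)^{-1}$, respectively. In both cases the eigenvalues combine to
$$
\prod_{k=1}^{n+l-2}\kappa_I(z_k)=\prod_{k=n+1}^{2n+l-2}\kappa_I(z_k).
$$
By \eqref{choice}, $F(X)=[u/X]\prod_{k=1}^{n+l-2}b(X,z_k)$ and $G(X)=[vX]\prod_{k=n+1}^{2n+l-2}a(X,z_k)$, and the assertion follows.
\end{proof}

\section{Obtaining the same sum from weighted non-intersecting lattice paths}
\label{pathSec}

On the side of the plane partitions, we can allow more general parameters than \eqref{choice}.

\begin{prop}\label{pathprop}
Let $n\ge1$ and $m\ge0$, and suppose that
\begin{equation}\label{glue}
\delta_{m+j}=-x_j/t^2\quad(1\le j<n),\qquad\delta_{1-j}\,\eta_{m+j}=t^2\quad(2\le j\le n).
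\end{equation}
Then $\sum_{C\in\mathcal C_{n,m}}R^{r(C)}\wt(C)$ is equal to \eqref{subsets}.
\end{prop}

The parameters \eqref{choice} satisfy \eqref{glue}, since $\delta_{1-j}=t/x_j$ and $\eta_{m+j}=tx_j$ for $j\ge2$. Theorem~\ref{main} thus follows from Propositions~\ref{trapprop} and~\ref{pathprop}. In the proof we use the Cauchy determinant in the form
\begin{equation}\label{cauchy}
\det_{i,j}\left(\frac1{[\xi_i\zeta_j]}\right)=\frac{\prod_{i<j}[\xi_i/\xi_j][\zeta_i/\zeta_j]}{\prod_{i,j}[\xi_i\zeta_j]}.
\end{equation}

\begin{proof}
We may assume that the parameters are indeterminates, subject only to \eqref{glue}. The empty plane partition has weight $\prod_{s,h}[x_s\eta_h]=\prod_iG(x_i)$, and we divide all weights by this product. Then a point on no path has weight $1$, and the weight of a point $(s,h)$ on a path is divided by $[x_s\eta_h]$.

For a function $g(X)$ with at most simple poles at the $x_i$, put
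$$
\res_ig=\bigl([x_i/X]g(X)\bigr)\big|_{X=x_i},\qquad\res g=\sum_{i=1}^n\res_ig.
$$
Fix an end point $(1,H)$, where $H=\lambda'+m$ and $1\le\lambda'\le n$, and define
$$
g_{s,h}(X)=\frac{\prod_{k=h-s+1}^{H-1}[\delta_k/X]}{\prod_{j=1}^s[x_j/X]\prod_{j=h}^H[X\eta_j]}.
$$
We claim that $\res g_{s,h}$ is the generating function of the paths from $(s,h)$ to $(1,H)$, if the end point is given the weight $1/[x_1\eta_H]$.

This is clear for $(s,h)=(1,H)$. For any other point with $s\ge1$ and $h\le H$, put $k=h-s+1$ and apply \eqref{three} to the factor $[\delta_k/X]$. We obtain
$$
g_{s,h}=\frac{[\delta_k\eta_h]}{[x_s\eta_h]}\,g_{s-1,h}+\frac{[\delta_k/x_s]}{[x_s\eta_h]}\,g_{s,h+1},
$$
which is the recursion for the first step of a path. It remains to check that steps leaving the region contribute nothing. We have $\res g_{0,h}=0$, as $g_{0,h}$ has no pole at any $x_i$. For $s\ge2$, the numerator of $g_{s,H+1}$ has $s-2$ factors. So $\res g_{s,H+1}$ is a multiple of
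$$
\sum_{i=1}^s\frac{\pi(x_i^2)}{\prod_{j\le s,\,j\ne i}(x_j^2-x_i^2)}
$$
for a polynomial $\pi$ of degree at most $s-2$, and this sum vanishes by Lagrange interpolation. The claim follows by induction.

In a family of paths coming from $C$, the point $(\lambda,1)$ is a starting point exactly if $(1,\lambda+m)$ is an end point. We may therefore attach the factor $[\delta_{1-\lambda}/x_\lambda]$ to the starting point, and we set
$$
\mathcal A_{\lambda,\lambda'}=[\delta_{1-\lambda}/x_\lambda]\res g_{\lambda,1}\qquad(1\le\lambda,\lambda'\le n).
$$
Non-intersecting paths necessarily join the starting points to the end points in their natural order. By the Lindstr\"om--Gessel--Viennot theorem \cite{Lin,GV}, the principal minor of $\mathcal A$ indexed by a set of row lengths is the normalized generating function of the plane partitions with these row lengths. Hence
\begin{equation}\label{lgv}
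\sum_{C\in\mathcal C_{n,m}}R^{r(C)}\wt(C)=\det(\mathrm{Id}+R\mathcal A)\prod_{i=1}^nG(x_i).
\end{equation}

By \eqref{glue}, $[\delta_{m+j}/X]=[t^2X/x_j]$. Therefore $[\delta_{1-\lambda}/x_\lambda]\,g_{\lambda,1}=e_\lambda\,(F/G)\,f_{\lambda'}$, where
$$
e_\lambda(X)=\frac{[\delta_{1-\lambda}/x_\lambda]}{\prod_{j=1}^{\lambda}[x_j/X]\prod_{j=\lambda}^n[\delta_{1-j}/X]},\qquad
f_\lambda(X)=\prod_{j=1}^{\lambda-1}[t^2X/x_j]\prod_{j=\lambda+1}^n[X\eta_{m+j}].
$$
In matrix form, $\mathcal A=\mathcal E\Phi\mathcal F$, where $\mathcal E_{\lambda,i}=\res_ie_\lambda$, $\mathcal F_{i,\lambda}=f_\lambda(x_i)$, and $\Phi$ is diagonal with entries $F(x_i)/G(x_i)$. It follows that $\det(\mathrm{Id}+R\mathcal A)=\det(\mathrm{Id}+R\,\Phi\mathcal F\mathcal E)$.

The entries of $\mathcal F\mathcal E$ are telescoping sums. To see this, let
$$
\Omega_\lambda(X,Y)=\prod_{j=1}^{\lambda}\frac{[t^2Y/x_j]}{[x_j/X]}\prod_{j=\lambda+1}^n\frac{[Y\eta_{m+j}]}{[\delta_{1-j}/X]}.
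$$
Identity \eqref{three} with $\eta=-1/(t^2Y)$ reads
$$
[\delta/X][t^2Y/x]-[t^2Y/\delta][x/X]=[\delta/x][t^2Y/X].
$$
Taking $\delta=\delta_{1-\lambda}$ and $x=x_\lambda$, and using $t^2/\delta_{1-\lambda}=\eta_{m+\lambda}$, we get
$$
e_\lambda(X)f_\lambda(Y)=\frac{\Omega_\lambda-\Omega_{\lambda-1}}{[t^2Y/X]}\qquad(2\le\lambda\le n).
$$
Moreover, $e_1(X)f_1(Y)$ and $\Omega_1/[t^2Y/X]$ have the same image under $\res_1$, and both are annihilated by $\res_k$ for $k\ge2$. We sum over $\lambda$, apply $\res_k$ and put $Y=x_i$. This gives
$$
(\mathcal F\mathcal E)_{i,k}=\frac1{[t^2x_i/x_k]}\cdot\frac{\prod_{j=1}^n[t^2x_i/x_j]}{\prod_{j\ne k}[x_j/x_k]}.
$$
By \eqref{cauchy} with $\xi_i=t^2x_i$ and $\zeta_k=1/x_k$, the principal minor of $\mathcal F\mathcal E$ indexed by $I$ is
$$
\prod_{i\in I,\,j\notin I}\frac{[t^2x_i/x_j]}{[x_j/x_i]}.
$$
Expanding $\det(\mathrm{Id}+R\,\Phi\mathcal F\mathcal E)$ into principal minors turns \eqref{lgv} into \eqref{subsets}.
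\end{proof}

\section{Specializing the weights to obtain six statistics}
\label{statSec}

Let $l\ge2$ and $1\le d\le m$. We first set all $x_i$ and $y_k$ equal to $x$. Write $a=[tx^2]$ and $b=[t/x^2]$, keep $c,\beta,\gamma,\bar\beta,\bar\gamma$ as in Section~\ref{operatorSec}, and define
$$
\hat R=\frac{\beta b^m}{\bar\beta a^m},\qquad P=\frac{c\gamma}{b\beta},\qquad Q=\frac{c\bar\gamma}{a\bar\beta},\qquad M=\frac{c^2}{b^2},\qquad V=\frac{b^2}{a^2}.
$$
These five functions of $t,x,u,v,R$ are algebraically independent. Indeed, $a^2+b^2-c^2=-(t^2+t^{-2})ab$ shows that $t$ is algebraic over $\mathbb Q(M,V)$. Then $V,P,Q,\hat R$ determine $x,u,v,R$, in this order, up to finitely many choices. The five-statistic part of Theorem~\ref{six} therefore follows from Theorem~\ref{main} and the next lemma.

\begin{lem}\label{homog}
Under this specialization, and with $Z_0=\bar\beta^{\,n}a^{n(n+m-1)}$,
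\begin{align*}
R^{r(T)}\wt(T)&=Z_0\,\hat R^{r(T)}P^{p(T)}Q^{q(T)}M^{\mu(T)}V^{\inv(T)},\\
R^{r(C)}\wt_d(C)&=Z_0\,\hat R^{r(C)}P^{p_d(C)}Q^{q(C)}M^{\mu_d(C)}V^{\inv(C)}.
\end{align*}
\end{lem}

\begin{proof}
Let $n_{01}$ and $n_{10}$ be the numbers of zeros of $T$ with $(N,W)=(0,1)$ and $(N,W)=(1,0)$. Let $n_*$ be the sum of $n-j$ over the $1$-columns $j\le n$. If we pad $T$ with zeros to a rectangle, then $\inv(T)$ is the sum of $N(1-E)$ over all positions. Hence $\inv=n_{10}+\mu+n_*$.

Next we compute the sum of $E-N$ over the cells of the trapezoid in two ways. Cell by cell, it is $n_{01}-n_{10}+n$. On the other hand, let $i_j$ be the bottom row of column $j$. The entry $T_{i,j}$ contributes to $E$ in $2n+l-i-j$ cells and to $N$ in $i_j-i$ cells. So the sum equals $\sum_j(2n+l-j-i_j)$, taken over the $n$ $1$-columns. The summand is $2(n-j)+m+1$ for $j\le n$ and $1$ otherwise. Thus $n_{01}-n_{10}=2n_*+mr$, and
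$$
n_{01}+n_{10}=2(\inv-\mu)+mr.
$$
Of these zeros, $p$ have weight $\gamma$ and the others have weight $b$. Of the $n+2\mu$ non-zero entries, $r-p$ have weight $\beta$, $n-r-q$ have weight $\bar\beta$, and $2\mu+p+q$ have weight $c$. Of the remaining zeros, $q$ have weight $\bar\gamma$ and the others have weight $a$. Multiplying gives the first formula.

The empty plane partition has weight $Z_0$. Consider a row of $C$ of length $\lambda$. Let $p,q,\mu$ now denote its contributions to $p_d,q,\mu_d$, and put $\sigma=p+q+\mu$. The index $k$ of \eqref{pointweight} increases by $1$ with each step of the path, from $2-\lambda$ to $\lambda+m-1$. The west step belonging to the part $C_{i,j}$ has $k=C_{i,j}-(j-i)$. We attach the factor $R$ to the unique step with $k=d$.
\begin{itemize}
\item There are $\lambda+m-1$ steps with $k\le m$. Among them are $\sigma$ west steps, of which $p$ have weight $\gamma$, $q$ have weight $\bar\gamma$, and $\mu$ have weight $c$. Of the north steps, $1-p$ have weight $\beta$ and the others have weight $b$.
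\item There are $\lambda-1$ steps with $k>m$. They consist of $\lambda-1-\sigma$ west steps of weight $b$ and $\sigma$ north steps of weight $c$.
\item The end point has weight $b$.
\end{itemize}
In the empty plane partition, $q+1$ of the $2\lambda+m-1$ points of this path have weight $\bar\beta$, and the others have weight $a$. The row therefore multiplies the weight by
$$
\frac{\gamma^p\,\bar\gamma^q\,\beta^{1-p}\,c^{\mu+\sigma}\,b^{2(\lambda-1)+m-2\sigma+p}}{\bar\beta^{\,q+1}\,a^{2(\lambda-1)+m-q}}=\hat RP^pQ^qM^\mu V^{\lambda-1-q}.
$$
As $\lambda-1-q$ is the contribution of the row to $\inv(C)$, the second formula follows.
\end{proof}

We now take $d=m$ and include the sixth statistic. For $n=1$ there are two objects on each side, with $(r,\tp)=(0,0)$ and $(1,l-1)$, and with all other statistics equal to $0$. So let $n\ge2$. We change $x_n$ from $x$ to a new variable $w$, and we put $K=2n+m-2$ and
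$$
A=\frac{[txw]}a,\qquad B=\frac{[t/(xw)]}b,\qquad A_0=\frac{[tw^2]}a,\qquad B_0=\frac{[t/w^2]}b.
$$
In a trapezoid, only the $K+1$ entries of the top row are affected. The weight is multiplied by $\Theta_{\tp(T)}$, where
$$
\Theta_0=A_0A^{K-1}\frac{[vw]}{[vx]},\qquad\Theta_j=A_0B_0A^{K-1-j}B^{j-1}\quad(0<j<K),\qquad\Theta_K=B_0B^{K-1}\frac{[u/w]}{[u/x]}.
$$

For a plane partition, $w$ enters through $x_n$, $\eta_{n+m}$ and $\delta_{1-n}$. So only the $K+1$ points with $s=n$ or $h=n+m$ are affected. There are three cases.
\begin{enumerate}
\item There is no row of length $n$. Then none of these points lies on a path. The point $(n,1)$ contributes $[vw]/[vx]$, the point $(n,n+m)$ contributes $A_0$, and each of the others contributes $A$. The total factor is $\Theta_0$.
\item The first row has length $n$ and last part $h_0<n+m$. Let $g$ be the number of its parts equal to $n+m$, so that $\tp(C)=h_0+g-1$. The $h_0-1$ north steps with $s=n$ have $k<m$, and the $g-1$ west steps with $h=n+m$ have $k>m$. Each of these contributes $B$. The end point contributes $B_0$, the point $(n,n+m)$ contributes $A_0$, and the weight of $(n,h_0)$ does not change. The remaining $K-h_0-g$ points lie on no path and contribute $A$ each. The total factor is $\Theta_{h_0+g-1}$.
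\item The first row consists of $n$ parts equal to $n+m$, so that $\tp(C)=K$. All affected points lie on its path. The last north step has $k=m=d$ and contributes $[u/w]/[u/x]$. The end point contributes $B_0$, and each other point contributes $B$. The total factor is $\Theta_K$.
\end{enumerate}
In every case, the weight is multiplied by $\Theta_{\tp(C)}$.

The functions $\Theta_0,\dots,\Theta_K$ of $w$ are linearly independent over $\mathbb Q(t,x,u,v,R)$. Indeed, only $\Theta_0$ is non-zero at $w^2=t$, only $\Theta_K$ is non-zero at $w^2=1/t$, and the others are independent because $B/A$ is not constant. Comparing the coefficients of each $\Theta_j$ in Theorem~\ref{main} and applying Lemma~\ref{homog} completes the proof of Theorem~\ref{six}.

\smallskip

The theorems of \cite{Fis,Hon1} also cover $d=0$, and in particular $l=1$, with a weight that is not a monomial. These cases are contained in Theorem~\ref{main} as well. Set all labels equal to $1$, so that $a=b$ and $V=1$. The only new local weight is $[uv]$. It belongs to the bottom entry of a central $10$-column, respectively to a $1$ in the second position of a row. By \eqref{uv},
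$$
R[uv]=\beta\bar\beta\,(P+Q-M)/c.
$$
Counting as in Lemma~\ref{homog}, this column or part contributes the factor $P+Q-M$, which is the weight used in \cite{Hon1}. For $t=e^{i\pi/3}$ we have $M=1$, and we obtain the weight used in \cite{Fis}.

\section{Applying the path formula to alternating sign matrices}
\label{asmSec}

Proposition~\ref{pathprop} has more free parameters than were needed for the trapezoids. We use them to treat square matrices. Label the rows of an alternating sign matrix of order $n+1$ by $x_0,\dots,x_n$ and its columns by $y_0,\dots,y_n$. Give every entry the weight \eqref{bulk}, and let $Z_{\mathrm{ASM}}$ be the resulting generating function. Recall that $\mathcal C_{n,2}$ is in simple bijection with the descending plane partitions with parts at most $n+1$, see for instance \cite{FSA}.

\begin{theo}\label{asm}
Let $n\geq 1$. Put $\delta_{1-j}=t/y_j$, $\delta_{2+j}=-x_j/t^2$ and $\eta_{2+j}=ty_j$ for $0\le j\le n$, and put $\eta_1=-1/(t^2x_0)$. Then
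$$
Z_{\mathrm{ASM}}=[t^2]\sum_{C\in\mathcal C_{n,2}}\wt(C).
$$
\end{theo}

\begin{proof}
Write $a_{ij}=a(x_i,y_j)$ and $b_{ij}=b(x_i,y_j)$. Izergin's formula \cite{Ize}, in the normalization of \cite{Kup} with the $y_j$ inverted, is
$$
Z_{\mathrm{ASM}}=\frac{\prod_{i,j=0}^na_{ij}b_{ij}}{\prod_{0\le i<j\le n}[x_i/x_j][y_i/y_j]}\det_{0\le i,j\le n}\left(\frac c{a_{ij}b_{ij}}\right).
$$
Take the Schur complement with respect to the entry $(0,0)$. Its entries are given by the $2\times2$ minors with rows $0,i$ and columns $0,j$. We evaluate these by the same formula for order $2$, where the generating function is $c^2(a_{00}a_{ij}+b_{0j}b_{i0})$. The result is
$$
Z_{\mathrm{ASM}}=c\,\frac{\prod_{i,j=1}^na_{ij}b_{ij}}{\prod_{1\le i<j\le n}[x_i/x_j][y_i/y_j]}\det_{1\le i,j\le n}\left(\frac{c\,(a_{00}a_{ij}+b_{0j}b_{i0})}{a_{ij}b_{ij}}\right).
$$
We have
$$
c\,(a_{00}a_{ij}+b_{0j}b_{i0})=[t^2x_i/x_0]\,b_{i0}b_{ij}+[t^2x_0/x_i]\,a_{i0}a_{ij}.
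$$
Indeed, both sides are linear combinations of $y_j$ and $y_j^{-1}$. They agree at $y_j=1/(tx_i)$, and by \eqref{ybe3} also at $y_j=t/x_i$. The matrix entry is thus $[t^2x_i/x_0]b_{i0}/a_{ij}+[t^2x_0/x_i]a_{i0}/b_{ij}$.

Expand the determinant by linearity in the rows, and let $I$ be the set of rows in which the first summand is chosen. Apply \eqref{cauchy} with $\zeta_j=y_j$, with $\xi_i=tx_i$ for $i\in I$, and with $\xi_i=-x_i/t$ for $i\notin I$. This shows that $Z_{\mathrm{ASM}}/c$ is \eqref{subsets} with $R=1$ and
$$
F(X)=[t^2X/x_0]\prod_{j=0}^nb(X,y_j),\qquad G(X)=[t^2x_0/X]\prod_{j=0}^na(X,y_j).
$$
These are the functions $F$ and $G$ for the parameters in the theorem. The parameters satisfy \eqref{glue} with $m=2$, so Proposition~\ref{pathprop} applies.
\end{proof}

\end{document}
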